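\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{Remark}{\begin{remark}\rm}{\end{remark}}
\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{{\rm E}\left[#1\right]}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{A Short Proof of the Representation Theorem for Second Order
Backward Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent Given a non-degenerate diffusion $X$, consider the second order backward
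stochastic differential equation (2BSDE)
$$
dY_t = f(t,X_t,Y_t,Z_t,\Gamma_t)\,dt + Z_t' \circ dX_t \, , \quad
dZ_t = A_t\,dt + \Gamma_t\,dX_t \, , \quad Y_T = g(X_T) \, .
$$
Suppose that the associated fully non-linear PDE is parabolic and has comparison, and
that the 2BSDE has an admissible solution for one initial condition at time zero. A
theorem of Cheridito, Soner, Touzi and Victoir then states that the PDE has a unique
viscosity solution $v$, and that for every initial condition the 2BSDE has exactly one
admissible solution, which satisfies $Y_t = v(t,X_t)$.

We prove this theorem without stochastic control or dynamic programming. The proof
rests on one Taylor expansion, applied on the smallest closed set that carries the
processes $(t,X_t,Y_t,Z_t,\Gamma_t)$. It also shows that $Z$ and $\Gamma$ are
continuous functions of time and state, and that $f$ need not be Lipschitz in $Y$.
\end{abstract}

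\section{Introduction} \label{sectintroduction}

Backward stochastic differential equations go back to Bismut (1973) and Pardoux and
Peng (1990). In a Markovian setting they represent solutions of semi-linear parabolic
PDEs; see Pardoux and Peng (1992) or El Karoui et al. (1997). To reach equations that
are non-linear in the second derivatives, Cheridito, Soner, Touzi and Victoir (2005)
introduced second order backward stochastic differential equations (2BSDEs). Their
main result, Theorem 4.9 of the arXiv version, says that under comparison a single
admissible solution of the 2BSDE yields the viscosity solution of the PDE, together
with existence and uniqueness for the 2BSDE from every initial condition.

Their proof passes through two families of stochastic target problems, related to
those in Cheridito, Soner and Touzi (2005). It establishes a partial dynamic
programming principle, and then derives the viscosity property of the value functions
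from a joint limit theorem for single and double stochastic integrals along a sequence
of nearly optimal controls. Existence from every initial condition is obtained by a
conditioning and continuity argument, which is indicated but not carried out. Second
order target problems were developed further by Soner and Touzi (2009). Soner et al.
(2012) gave a well-posedness theory for a different notion of 2BSDE, posed under a
non-dominated family of measures, and showed that in the original formulation
uniqueness fails among square integrable processes. We know of no earlier proof of the
theorem that avoids target problems.

In this paper we work with the solutions themselves. Let $K$ be the smallest closed
set that carries the processes $(s,X_s,Y_s,Z_s,\Gamma_s)$ of all solutions with a
given admissibility constant. Over each point $(t,x)$, the coordinate $y$ has a minimum
$w(t,x)$ and a maximum $u(t,x)$ on $K$. The gain is that these extrema are attained at
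points $(t,x,y,z,\gamma)$ which already contain a gradient and a Hessian, and the Taylor
expansion of $Y$ extends to such points by Fatou's lemma. Comparing this expansion with
that of a test function shows that $w$ is a supersolution and $u$ a subsolution, so
that $u = w$. Comparing the expansions at two points of $K$ then shows that $K$ is the
graph of a continuous function. This gives uniqueness, and it provides the solution for
every other initial condition.

Several ingredients are borrowed. The Gaussian scaling in Lemma \ref{gauss}, and the
plan of obtaining existence from conditioning and continuity, are due to Cheridito et
al. (2005). Costantini and Kurtz (2015) obtain sub- and supersolutions as extrema over
all solutions of a martingale problem and deduce uniqueness from comparison; see also
Bayraktar and S\^{\i}rbu (2012). The functions $u$ and $w$ are half-relaxed limits in
the spirit of Barles and Perthame (1988). Stochastic Taylor expansions are classical,
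see Kloeden and Platen (1992) and Buckdahn et al. (2015), and Buckdahn et al. (2010)
apply them to invariant closed sets. Our contribution is the use of the set $K$. Apart
from basic stochastic calculus, the proof relies only on three standard facts about
the forward diffusion.

The paper is organized in the following way. Section \ref{sectnotation} recalls these
facts and defines the 2BSDE and its PDE. In Section \ref{sect2BSDEPDE} we prove an a
priori bound, study the set $K$, and deduce the theorem.

\section{Notation and definitions} \label{sectnotation}

We write ${\cal S}^d$ for the symmetric $d \times d$ matrices with their usual order,
$B'$ for the transpose of $B$, and $|\cdot|$ for the Euclidean and operator norms. Let
$T > 0$ and let $W$ be a $d$-dimensional Brownian motion. By
$\mathbb{F}^{t,T} = ({\cal F}^t_s)_{s \in [t,T]}$ we denote the augmented filtration
of $(W_s - W_t)_{s \in [t,T]}$, and we drop the superscript $t$ when it is clear.

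The functions $\mu : \R^d \to \R^d$ and $\sigma : \R^d \to \R^{d \times d}$ are locally
Lipschitz, every matrix $\sigma(x)$ is invertible, and
$$
|\mu(x)| + |\sigma(x)| \le L(1 + |x|^{p_1})
$$
for constants $L \ge 0$ and $p_1 \in [0,1]$. Put $a := \sigma\sigma'$, and let $X^{t,x}$
be the strong solution of
$$
dX_s = \mu(X_s)\,ds + \sigma(X_s)\,dW_s \, , \quad s \in [t,T] \, , \qquad X_t = x \, ,
$$
with $X^{t,x}_s := x$ for $s < t$. It has the following standard properties.

\medskip
{\bf (X1)} \quad For each $q > 0$ there is a constant $C_q$ such that
$$
{\rm E}\Big[\sup_{t \le r \le s} |X^{t,x}_r - x|^q\Big] \le C_q (1 + |x|^q)(s-t)^{q/2} \, .
$$

{\bf (X2)} \quad Given ${\cal F}^t_s$, the process $(X^{t,x}_r)_{r \ge s}$ has the law
of $(X^{s,\xi}_r)_{r \ge s}$ with $\xi = X^{t,x}_s$. The map $(t,x) \mapsto X^{t,x}$
is continuous in probability for the uniform norm.

\medskip
{\bf (X3)} \quad For $s > t$, the support of $X^{t,x}_s$ is $\R^d$.

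\medskip \noindent
For (X1) see Problem 5.3.15 in Karatzas and Shreve (1991). The Markov and stability
properties (X2) carry over from Lipschitz coefficients by localization. If $\mu$,
$\sigma$ and $\sigma^{-1}$ are bounded, $X^{t,x}$ stays with positive probability
within any given distance of any continuous path starting at $x$; see Stroock and
Varadhan (1972) or Theorem I.8.5 in Bass (1998). Changing the coefficients outside a
large ball gives (X3).

The points of
$$
{\cal E} := [0,T] \times \R^d \times \R \times \R^d \times {\cal S}^d
$$
are written $k = (t,x,y,z,\gamma)$. Throughout, $f : {\cal E} \cap \{t < T\} \to \R$
and $g : \R^d \to \R$ are continuous.

\begin{definition}
Let $(t,x) \in [0,T) \times \R^d$ and $X = X^{t,x}$. A solution of the {\rm 2BSDE}
started at $(t,x)$ is an $\mathbb{F}^{t,T}$-progressively measurable process
$(Y,Z,\Gamma,A)$ in $\R \times \R^d \times {\cal S}^d \times \R^d$ such that
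$Y_T = g(X_T)$ and, with $\Theta_s := (s,X_s,Y_s,Z_s,\Gamma_s)$,
\begin{align}
\label{2bsde1}
Y_s &= Y_t + \int_t^s f(\Theta_r)\,dr + \int_t^s Z_r' \circ dX_r \, , \quad s \in [t,T] \, ,\\
\label{2bsde2}
Z_s &= Z_t + \int_t^s A_r\,dr + \int_t^s \Gamma_r\,dX_r \, , \quad s \in [t,T] \, .
\end{align}
Here $Z_r' \circ dX_r = Z_r'\,dX_r + \frac{1}{2} \Tr[\Gamma_r a(X_r)]\,dr$ is the
Fisk--Stratonovich differential.
\end{definition}
The associated PDE is
\begin{equation} \label{pde}
-v_t + f(t,x,v,Dv,D^2v) = 0 \quad \mbox{on } [0,T) \times \R^d \, ,
\end{equation}
with terminal condition
\begin{equation} \label{terminal}
v(T,\cdot) = g \, .
\end{equation}
A lower semicontinuous function $w$ is a viscosity supersolution of \eqref{pde} if
$-\varphi_t + f(t,x,w,D\varphi,D^2\varphi) \ge 0$ at each point
$(t,x) \in [0,T) \times \R^d$ where $w - \varphi$ has a local minimum with value zero,
for every $\varphi \in C^{1,2}$. Subsolutions are defined symmetrically. A function $v$
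is a viscosity solution if its upper envelope $v^*$ is a subsolution and its lower
envelope $v_*$ is a supersolution; see Crandall et al. (1992).

\section{From a solution of the 2BSDE to a solution of the PDE} \label{sect2BSDEPDE}

We number the assumptions as in Cheridito et al. (2005). Their assumption (A1), a local
Lipschitz condition on $f$ in $y$, will not be used. The next two are in force for the
whole section.

\medskip
{\bf (A2)} \quad For some constants $F, p_2 \ge 0$,
$$
|f(t,x,y,z,\gamma)| \le F(1 + |x|^{p_2} + |y| + |z|^{p_2} + |\gamma|^{p_2}) \, .
$$

{\bf (A3)} \quad For some constants $G, p_3 \ge 0$, \ $|g(x)| \le G(1 + |x|^{p_3})$.

\subsection{Admissible solutions}

Fix $p_4, p_5 \ge 0$ and set $p := \max\{p_2,\, p_3,\, p_2p_4,\, p_4 + 2p_1\}$. A
solution started at $(t,x)$ is called $m$-admissible if, for all $r,s \in [t,T]$,
\begin{gather}
\label{Zbound}
\max\{|Z_s|, |A_s|, |\Gamma_s|\} \le m(1 + |X_s|^{p_4}) \, ,\\
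\label{gammalip}
|\Gamma_s - \Gamma_r| \le m(1 + |X_r|^{p_5} + |X_s|^{p_5})(|s-r| + |X_s - X_r|) \, .
\end{gather}
It is called admissible if it is $m$-admissible for some $m \ge 0$. This is the
condition $Z \in {\cal A}^{t,x}$ of Cheridito et al. (2005). The process $\Theta$ is
then continuous, and $A$ is identified up to $ds \otimes dP$-null sets. The letter $C$
denotes constants that may depend on $m$ and the data, but not on the solution or its
initial condition.

By (X1), (X2) and (A3), the function $\hat g(t,x) := \E{g(X^{t,x}_T)}$ is continuous on
$[0,T] \times \R^d$, bounded by $C(1 + |x|^p)$, and equal to $g$ at time $T$.

\begin{lemma} \label{apriori}
Every $m$-admissible solution satisfies
$$
|Y_s - \hat g(s,X_s)| \le C(T-s)(1 + |X_s|^p) \, , \quad s \in [t,T] \, .
$$
\end{lemma}

\begin{proof}
We linearize in the usual way. In It\^o form, $dY_r = b_r\,dr + Z_r'\sigma(X_r)\,dW_r$,
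where by (A2) and \eqref{Zbound},
\begin{equation} \label{drift}
|b_r| \le F|Y_r| + C(1 + |X_r|^p) \, .
\end{equation}
Let $c_r$ be $b_r$ truncated at $\pm C(1 + |X_r|^p)$. Then $b = \beta Y + c$ for a
progressively measurable $\beta$ with $|\beta| \le F$. Put
$B_r := \exp(-\int_s^r \beta_l\,dl)$. The product rule gives
$$
Y_s = \E{B_T\,g(X_T) - \int_s^T B_r c_r\,dr \;\Big|\; {\cal F}_s} \, ,
$$
because $BZ'\sigma(X)$ is square integrable. Since $|B_r - 1| \le C(T-s)$, the claim
follows from (A3), (X1) and (X2).
\end{proof}

\subsection{The support of the solutions}

In this subsection we fix $m$ and assume that there is an $m$-admissible solution
started at some point $(0,x_0)$. Call an open subset $O$ of ${\cal E}$ negligible if
$P[\Theta_s \in O] = 0$ for every $m$-admissible solution, whatever its initial
condition, and for every $s$. Let $K$ be the complement of the union of all negligible
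open sets. Then $K$ is closed and has two properties.

\medskip
{\bf (K1)} \quad $\Theta_s \in K$ a.s., for every $m$-admissible solution and every $s$.

\medskip
{\bf (K2)} \quad Let $\Psi$ be lower semicontinuous on an open set $O \subset {\cal E}$.
If $\Psi(\Theta_s) \le c$ a.s. on $\{\Theta_s \in O\}$ for every $m$-admissible solution
and every $s$, then $\Psi \le c$ on $K \cap O$.

\medskip \noindent
The first holds because the union has a countable subcover, the second because
$\{\Psi > c\}$ is open and negligible.

\begin{lemma} \label{envelopes}
The part of $K$ over a compact subset of $[0,T] \times \R^d$ is compact, and $K$ has
points over every $(t,x)$. The functions
$$
w(t,x) := \min\{y : (t,x,y,z,\gamma) \in K\} \, , \qquad
u(t,x) := \max\{y : (t,x,y,z,\gamma) \in K\}
$$
are lower and upper semicontinuous, respectively. They are bounded in absolute value by
$C(1 + |x|^p)$ and equal $g$ at time $T$.
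\end{lemma}

\begin{proof}
By Lemma \ref{apriori}, \eqref{Zbound} and (K2), all points of $K$ satisfy
\begin{equation} \label{Kbound}
|y - \hat g(t,x)| \le C(T-t)(1 + |x|^p) \, , \qquad
\max\{|z|,|\gamma|\} \le m(1 + |x|^{p_4}) \, .
\end{equation}
This gives the compactness, the growth bound and the terminal values. It follows that
closed subsets of $K$ have closed projections on $[0,T] \times \R^d$. The projection of
$K$ contains $(0,T] \times \R^d$, by (K1) and (X3) for the solution started at
$(0,x_0)$, and so it is all of $[0,T] \times \R^d$. Finally, $\{w \le c\}$ and
$\{u \ge c\}$ are the projections of $K \cap \{y \le c\}$ and $K \cap \{y \ge c\}$.
\end{proof}

To a point $k = (t,x,y,z,\gamma)$ with $t < T$ we attach the polynomial
$$
Q_k(h,\xi) := y + f(k)\,h + z'\xi + \tfrac{1}{2}\,\xi'\gamma\xi
$$
and the increments $\Delta_h := X^{t,x}_{t+h} - x$. The symbol $o(h)$ stands for random
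variables $\rho_h$ such that $\rho_h/h \to 0$ in probability as $h \downarrow 0$.

\begin{proposition} \label{expansion}
For every $k = (t,x,y,z,\gamma) \in K$ with $t < T$,
$$
w(t+h,x+\Delta_h) + o(h) \;\le\; Q_k(h,\Delta_h) \;\le\; u(t+h,x+\Delta_h) + o(h) \, .
$$
\end{proposition}

\begin{proof}
Let $O \subset {\cal E}$ be a bounded open set with closure in $\{t < T\}$. We prove the
claim for $k \in K \cap O$, and take $h$ so small that $t + h < T$ on $O$. Constants may
now depend on $O$.

\medskip \noindent
{\bf 1.} Fix an $m$-admissible solution and a time $s$. We work on the event
$\{\Theta_s \in O\}$ and write $\|\cdot\|_q := \E{|\cdot|^q \mid {\cal F}_s}^{1/q}$ for
$q \ge 1$. By (X1), (X2), \eqref{Zbound}, \eqref{drift} and Lemma \ref{apriori}, the
drift and diffusion coefficients of $X$, $Y$ and $Z$ are bounded in each of these norms
from time $s$ on. Hence the Burkholder--Davis--Gundy inequality and, for $\Gamma$,
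condition \eqref{gammalip} give
\begin{equation} \label{increments}
\|\Theta_r - \Theta_s\|_q \le C_q \sqrt{h} \, , \quad r \in [s,s+h] \, .
\end{equation}
It follows that
$$
U_r := Z_r - Z_s - \Gamma_s(X_r - X_s)
= \int_s^r A_l\,dl + \int_s^r (\Gamma_l - \Gamma_s)\,dX_l
$$
satisfies $\|U_r\|_4 \le Ch$. Since $\Gamma_s$ is symmetric, It\^o's formula shows that
the remainder $R := Y_{s+h} - Q_{\Theta_s}(h,X_{s+h} - X_s)$ equals
$$
\int_s^{s+h} [f(\Theta_r) - f(\Theta_s)]\,dr + \int_s^{s+h} U_r'\,dX_r
+ \frac{1}{2} \int_s^{s+h} \Tr[(\Gamma_r - \Gamma_s)a(X_r)]\,dr \, .
$$
The last two terms have $\|\cdot\|_1$-norm at most $Ch^{3/2}$. For the first, note that
for every $\varepsilon > 0$,
$$
|f(\tilde k) - f(k)| \le \varepsilon + C_\varepsilon |\tilde k - k|^{\max\{1,p_2\}}
\quad \mbox{for all } k \in O \, , \ \tilde k \in {\cal E} \cap \{t < T\} \, .
$$
This follows from uniform continuity if $\tilde k$ is close to $k$, and from (A2)
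otherwise. By \eqref{increments}, after enlarging $C_\varepsilon$,
\begin{equation} \label{remainder}
\|R\|_1 \le \varepsilon h + C_\varepsilon h^{3/2} \, .
\end{equation}

\noindent
{\bf 2.} The distance $\delta(t,x,y) := (w(t,x) - y)^+ + (y - u(t,x))^+$ from $y$ to
the interval $[w(t,x),u(t,x)]$ is lower semicontinuous. By (X2) and Fatou's lemma, so
is
$$
\Psi_h(k) := \E{\delta\big(t+h,\, x + \Delta_h,\, Q_k(h,\Delta_h)\big)} \, , \quad
k = (t,x,y,z,\gamma) \in O \, .
$$
By (K1), $\delta(s+h,X_{s+h},Y_{s+h}) = 0$. So the Markov property gives
$\Psi_h(\Theta_s) \le \|R\|_1$ on $\{\Theta_s \in O\}$. From \eqref{remainder} and (K2)
we get $\Psi_h \le \varepsilon h + C_\varepsilon h^{3/2}$ on $K \cap O$. As
$\varepsilon$ is arbitrary, $\Psi_h(k)/h \to 0$, which implies the claim.
\end{proof}

The next lemma allows us to compare the coefficients of two such expansions.

\begin{lemma} \label{gauss}
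Let $(t,x) \in [0,T) \times \R^d$ and $(c,z,\gamma) \in \R \times \R^d \times {\cal S}^d$.
If
$$
ch + z'\Delta_h + \tfrac{1}{2}\,\Delta_h'\gamma\Delta_h \ge o(h) \, ,
$$
then $z = 0$, $c \ge 0$ and $\gamma \ge 0$.
\end{lemma}

\begin{proof}
By continuity of $\mu$ and $\sigma$, $\Delta_h/\sqrt{h}$ converges in distribution to a
centered Gaussian vector $\xi$ with the invertible covariance matrix $a(x)$. Dividing by
$\sqrt{h}$ gives $z'\xi \ge 0$ a.s., and so $z = 0$. Dividing by $h$ then gives
$c + \frac{1}{2}\xi'\gamma\xi \ge 0$ a.s. Since $\xi$ has support $\R^d$, this forces
$c \ge 0$ and $\gamma \ge 0$.
\end{proof}

\subsection{Main result}

The remaining two assumptions are parabolicity and comparison.

\medskip
{\bf (A4)} \quad $f(t,x,y,z,\gamma) \ge f(t,x,y,z,\tilde\gamma)$ whenever
$\gamma \le \tilde\gamma$.

\medskip
{\bf (A5)} \quad Let $w, u : [0,T] \times \R^d \to \R$ be a lower semicontinuous
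supersolution and an upper semicontinuous subsolution of \eqref{pde}, respectively. If
$w(T,\cdot) \ge g \ge u(T,\cdot)$, and if $w \ge -C(1 + |x|^p)$ and
$u \le C(1 + |x|^p)$ for some $C$, then $w \ge u$ on $[0,T] \times \R^d$.

\begin{definition}
A viscosity solution of \eqref{pde}--\eqref{terminal} with growth $p$ is a viscosity
solution $v : [0,T] \times \R^d \to \R$ of \eqref{pde} such that
$v^*(T,\cdot) = v_*(T,\cdot) = g$ and $|v(t,x)| \le C(1 + |x|^p)$ for some $C$.
\end{definition}

\begin{theorem} \label{thmmain}
Assume {\rm (A2)--(A5)}, and suppose that for some $x_0 \in \R^d$ the {\rm 2BSDE}
started at $(0,x_0)$ has an admissible solution. Then:\\
{\bf 1.} The problem \eqref{pde}--\eqref{terminal} has exactly one viscosity solution
$v$ with growth $p$, and $v$ is continuous on $[0,T] \times \R^d$.\\
{\bf 2.} For every $(t,x) \in [0,T) \times \R^d$, the {\rm 2BSDE} started at $(t,x)$
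has exactly one admissible solution, and it satisfies
$$
Y_s = v(s,X^{t,x}_s) \, , \quad s \in [t,T] \, .
$$
\end{theorem}

\begin{Remark}
This is Theorem 4.9 of Cheridito et al. (2005) without assumption (A1). The proof also
gives continuous functions $\zeta$ and $\chi$ on $[0,T) \times \R^d$, independent of the
initial condition, such that $Z_s = \zeta(s,X^{t,x}_s)$ and
$\Gamma_s = \chi(s,X^{t,x}_s)$ for $s \in [t,T)$.
\end{Remark}

\noindent {\bf Proof of Theorem \ref{thmmain}} \\
Choose $m$ such that the given solution is $m$-admissible, and let $K$, $w$ and $u$ be
as above.

\medskip \noindent
{\bf 1.} {\sl The PDE.} Let $\varphi \in C^{1,2}$, and suppose that $w - \varphi$ has a
local minimum with value zero at $(t,x) \in [0,T) \times \R^d$. Pick
$k = (t,x,y,z,\gamma) \in K$ with $y = w(t,x)$. With probability tending to one,
$\varphi \le w$ at $(t+h,x+\Delta_h)$. Therefore, by Proposition \ref{expansion} and
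Taylor's formula for $\varphi$,
$$
(f(k) - \varphi_t)\,h + (z - D\varphi)'\Delta_h
+ \tfrac{1}{2}\,\Delta_h'(\gamma - D^2\varphi)\Delta_h \ge o(h) \, ,
$$
where the derivatives are taken at $(t,x)$. Lemma \ref{gauss} gives $z = D\varphi$,
$\gamma \ge D^2\varphi$ and $f(k) \ge \varphi_t$. By (A4),
$$
f(t,x,y,D\varphi,D^2\varphi) \ge f(k) \ge \varphi_t \, .
$$
So $w$ is a supersolution. The same argument with the inequalities reversed shows that
$u$ is a subsolution.

Lemma \ref{envelopes} and (A5) now give $u \le w$, while $w \le u$ by definition. Hence
$v := u = w$ is a continuous viscosity solution with growth $p$. If $\tilde v$ is any
viscosity solution with growth $p$, then $\tilde v^* \le v \le \tilde v_*$ by (A5), so
$\tilde v = v$. This proves part 1, and shows that $v$ does not depend on $m$.

\medskip \noindent
{\bf 2.} {\sl Uniqueness for the 2BSDE.} Let $k = (t,x,y,z,\gamma)$ and
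$\tilde k = (t,x,\tilde y,\tilde z,\tilde\gamma)$ be points of $K$ with $t < T$. Then
$y = \tilde y = v(t,x)$. By Proposition \ref{expansion}, both $Q_k(h,\Delta_h)$ and
$Q_{\tilde k}(h,\Delta_h)$ equal $v(t+h,x+\Delta_h) + o(h)$. Lemma \ref{gauss}, applied
to their difference with either sign, gives $k = \tilde k$. So over
$[0,T) \times \R^d$ there is exactly one point
$$
\theta(t,x) = (t,\, x,\, v(t,x),\, \zeta(t,x),\, \chi(t,x))
$$
of $K$ above each $(t,x)$. The map $\theta$ is locally bounded and has a closed graph,
so it is continuous.

By (K1) and path continuity, every $m$-admissible solution satisfies
$\Theta_s = \theta(s,X_s)$ for all $s < T$. This determines $Y$, $Z$ and $\Gamma$, and
then \eqref{2bsde2} determines $A$. Any two admissible solutions are $m$-admissible for
large $m$. So there is at most one for each initial condition, and it satisfies
$Y_s = v(s,X_s)$ on $[t,T]$.

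\medskip \noindent
{\bf 3.} {\sl Existence for the 2BSDE.} For any initial condition $(t,x)$, put
$X = X^{t,x}$ and define $\Theta_s = (s,X_s,Y_s,Z_s,\Gamma_s) := \theta(s,X_s)$ for
$s \in [t,T)$. For times $t \le r \le s < T$, consider the inequality
\eqref{gammalip} together with
\begin{gather}
\label{rel1}
Y_s - Y_r = \int_r^s \Big(f(\Theta_l) + \tfrac{1}{2}\Tr[\Gamma_l a(X_l)]\Big)\,dl
+ \int_r^s Z_l'\,dX_l \, ,\\
\label{rel2}
\Big|Z_s - Z_r - \int_r^s \Gamma_l\,dX_l\Big| \le m \int_r^s (1 + |X_l|^{p_4})\,dl \, .
\end{gather}
Fix $s \in (0,T)$. Let $H$ be the set of all $(r,\xi) \in [0,s] \times \R^d$ such that
these three relations hold a.s. between $r$ and $s$ when $X = X^{r,\xi}$. As $\theta$ is
continuous, (X2) shows that all integrands converge in $L^2(dl)$, in probability, when
$(r,\xi)$ converges. So every term is continuous in probability in $(r,\xi)$, and $H$ is
closed.

The stochastic integrals are limits in probability of Riemann sums, so the Markov
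property applies to them. Thus, for any initial condition, the three relations hold a.s.
between $r$ and $s$ if and only if $(r,X_r) \in H$ a.s. By step 2, they do hold for the
initial condition $(0,x_0)$. By (X3), the closed set $H$ therefore contains
$(0,s] \times \R^d$, and so it equals $[0,s] \times \R^d$. Hence the relations hold for
every initial condition $(t,x)$, and by path continuity they hold simultaneously for all
$t \le r \le s < T$.

By \eqref{rel2}, the process $N := Z - \int_t^\cdot \Gamma\,dX$ has Lipschitz paths on
$[t,T)$. Set $A_s := \lim_{n} n(N_s - N_{s-1/n})$ if $t < s < T$ and the limit exists,
and $A_s := 0$ otherwise. Then $A$ is progressively measurable and \eqref{2bsde2} holds
on $[t,T)$. So \eqref{rel1} is equation \eqref{2bsde1}, and \eqref{Zbound} follows from
\eqref{Kbound} and \eqref{rel2}.

It remains to let $s \uparrow T$. The process $\Gamma$ converges by \eqref{gammalip},
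$Z$ converges by \eqref{2bsde2} and \eqref{Zbound}, and $Y_s = v(s,X_s)$ converges to
$g(X_T)$. All integrands are pathwise bounded, so the equations and the bounds extend
to time $T$. Thus $(Y,Z,\Gamma,A)$ is an $m$-admissible solution started at $(t,x)$,
and part 2 is proved.
\hfill$\Box$

\end{document}
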